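\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Ad}{\textup{Ad}}
\newcommand{\Sw}{\textup{Sw}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\fdeg}{\textup{fdeg}}
\newcommand{\Lu}{\textup{Lu}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\row}[4]{$#1$ & #2 & $#3\mid{}$ $#4$\\}
\newcommand{\head}[1]{\hline\multicolumn{3}{c}{Type $#1$}\\*\hline}

\begin{document}

\title[The conjectures of Hiraga, Ichino and Ikeda over a single field]
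{The conjectures of Hiraga, Ichino and Ikeda over a single field determine the parameters of unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opdam showed that the conjectures of Hiraga, Ichino and Ikeda essentially determine the Langlands parameters of tempered representations of unipotent reduction. His theorem treats the residue cardinality $q$ as a variable, assumes that the parameters are unramified, and assumes that they are given by morphisms between Bernstein varieties.

We prove a uniqueness theorem without these three assumptions. Fix one non-archimedean local field, of any residue cardinality. If parameters of arbitrary ramification are attached to the unipotent discrete series of the groups which split over an unramified extension, compatibly with the usual desiderata and with the conjectures, then each is Lusztig's parameter up to a central twist. For exceptional groups the numerical value of the formal degree already determines the parameter, even against wildly ramified competitors, with exactly one exception. It occurs in type $E_7$, over every field.
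\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive group which splits over an unramified extension of $F$. Hiraga, Ichino and Ikeda \cite{HII} predict that a discrete series representation $\pi$ of $G$ with enhanced Langlands parameter $(\varphi,\rho)$ satisfies
\[
\fdeg(\pi)=\frac{\dim(\rho)}{|\mathcal S^\natural_\varphi|}\,|\gamma(0,\Ad\circ\varphi,\psi)|,
\]
and they predict a similar formula for the Plancherel density of an induced tempered representation.

The main theorem of Opdam's paper \cite[Theorem 4.5.1]{Op} concerns tempered representations of unipotent reduction, which we call unipotent. It has an existence part and a uniqueness part. The existence part was completed by Feng, Opdam and Solleveld \cite{FOS}, who proved both formulas exactly for an extension $\pi\mapsto\varphi^\Lu_\pi$ of Lusztig's parameterisation \cite{Lu2,Lu3}. The uniqueness part says that the formulas essentially characterise this parameterisation. It rests on three assumptions.
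\begin{enumerate}
\item The formulas hold, up to constants, as identities in the variable $q$.
\item The infinitesimal character of the parameter is given by a morphism on the spectrum of the centre of each unipotent Hecke algebra.
\item All parameters are unramified.
\end{enumerate}
A local Langlands correspondence, however, belongs to one field, and over one field a formal degree is just a number. Also, (3) is a property of the correspondence which one would like to deduce rather than assume.

Our main result, Theorem \ref{thm:main}, removes all three assumptions. Suppose that parameters $\varphi_\pi$, possibly wildly ramified, are attached to the unipotent discrete series of the groups over the one field $F$. Suppose that they satisfy the desiderata of Definition \ref{def:par} and the two conjectures. Then for every unipotent discrete series representation $\pi$ we have
\[
\varphi_\pi=z\cdot\varphi^\Lu_\pi\qquad\text{for some }z\in H^1(W_F,Z(G^\vee)).
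\]
Moreover, the parameter of every tempered unipotent representation is unramified up to such a twist. There is no restriction on $q$ or on the characteristic of $F$. The twist $z$ is invisible in the formula for the formal degree. In return for dropping (1)--(3) we use the exact constant in that formula, and we impose the conjectures on the groups over $F$ simultaneously.

The classical groups are the easy case. Each is a factor of a Levi subgroup of a larger group, and the Plancherel density of the larger group reveals the parameter. Most exceptional groups have no such embedding, and then only the number $\fdeg(\pi)$ is available. Theorem \ref{thm:exc} shows that this number singles out $\varphi^\Lu_\pi$ among \emph{all} discrete parameters, apart from one coincidence in type $E_7$ (Example \ref{ex:E7}). That coincidence is then excluded by twisting.

The proof of Theorem \ref{thm:exc} has three steps. Primitive prime divisors recover most cyclotomic factors of the adjoint $\gamma$-factor from its value at $q$. These factors distinguish the unramified parameters. Finally, the poles of the $\gamma$-factor of a ramified parameter are eigenvalues of elliptic elements in a proper subcoset of the Weyl group, which leaves only a few cases to be compared by size.

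\section{The conjectures over a single field}

\subsection{Parameters and $\gamma$-factors}
All groups below are connected, reductive, and split over an unramified extension of $F$. Let $I_F\subset W_F$ be the inertia group and put $L_F=W_F\times\SL_2(\mathbb C)$. The Frobenius element acts on $G^\vee$ by a pinned automorphism $\theta$. We regard parameters as maps $L_F\to G^\vee\rtimes\langle\theta\rangle$, and call a parameter unramified if it is trivial on $I_F$. Two parameters whose images in $G^\vee_{ad}\rtimes\langle\theta\rangle$ are conjugate differ by a twist by an element of $H^1(W_F,Z(G^\vee))$. In particular, a parameter which maps $I_F$ into $Z(G^\vee)$ is a twist of an unramified one.

As in \cite[\S 2.2]{Op}, the additive character $\psi$ has conductor $\mathfrak p$, and a parahoric subgroup with reductive quotient $\overline{\mathbb P}$ has volume $q^{-\dim\overline{\mathbb P}/2}|\overline{\mathbb P}|$.

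Let $V$ be a semisimple representation of $L_F$ which is bounded on $W_F$. Decompose $V^{I_F}$ into \emph{blocks} $(m,\lambda)$, with $m\in\frac12\mathbb Z_{\ge0}$. Such a block is the irreducible representation $[2m+1]$ of $\SL_2(\mathbb C)$ of dimension $2m+1$, on which $\Fr$ acts by $\lambda$. The standard formulas for local factors (see \cite[\S 2]{GR}) give
\begin{equation}\label{eq:gamma}
|\gamma(0,V,\psi)|=q^{\Sw(V)/2}\prod_{(m,\lambda)}q^{1/2}\,\frac{|q^m-\lambda|}{|q^{m+1}-\lambda|},
\end{equation}
where $\Sw$ is the Swan conductor.

If $G$ is adjoint and $\varphi$ is discrete, the centraliser $S_\varphi\subset G^\vee$ is finite. For $\rho\in\textup{Irr}(S_\varphi)$ we put
\[
d(\varphi,\rho)=\frac{\dim(\rho)}{|S_\varphi|}\,|\gamma(0,\Ad\circ\varphi,\psi)|.
\]

\subsection{Parameterisations}
Let $\Pi^2_{uni}(G)$ be the set of irreducible unitary unipotent representations of $G$ which are square integrable modulo the centre.

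\begin{definition}\label{def:par}
A \emph{parameterisation over $F$} attaches to every $G$ and every $\pi\in\Pi^2_{uni}(G)$ a class of bounded, essentially discrete parameters $\varphi_\pi$, of arbitrary ramification. For adjoint $G$ it also attaches $\rho_\pi\in\textup{Irr}(S_{\varphi_\pi})$. We require:
\begin{enumerate}
\item[(i)] The map $\pi\mapsto\varphi_\pi$ commutes with twisting by unitary weakly unramified characters. For adjoint $G$, the map $\pi\mapsto(\varphi_\pi,\rho_\pi)$ commutes with these twists and is injective.
\item[(ii)] $\varphi_{\pi_1\boxtimes\pi_2}=\varphi_{\pi_1}\times\varphi_{\pi_2}$.
\item[(iii)] If $\pi$ occurs in the pull-back of $\pi_{ad}$ along $\eta:G\to G_{ad}$, then $\varphi_\pi={}^L\eta\circ\varphi_{\pi_{ad}}$.
\end{enumerate}
We say that it \emph{satisfies the conjectures} if:
\begin{enumerate}
\item[(H1)] For adjoint $G$ we have $\fdeg(\pi)=d(\varphi_\pi,\rho_\pi)$.
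\item[(H2)] Let $P=MN\subset G$ be parabolic and $\sigma\in\Pi^2_{uni}(M)$. As a function of the unitary unramified character $\chi$ of $M$, the Plancherel density at $i_P^G(\chi\sigma)$ is a constant multiple of $|\gamma(0,r\circ\varphi_{\chi\sigma},\psi)|$. Here $r=\textup{Lie}(G^\vee)/\textup{Lie}(M^\vee)$.
\end{enumerate}
\end{definition}

Conditions (H1) and (H2) are consequences of Conjectures 1.4 and 1.5 of \cite{HII}. The constant in (H2) may depend on $\sigma$. As usual, the parameter of a summand of $i_P^G(\sigma)$ is $\varphi_\sigma$, viewed as a parameter for $G$.

\subsection{Known results and further comments}
We shall use the following existence theorem.

\begin{thm}[{\cite[Theorems 1 and 1.1]{FOS}}]\label{thm:FOS}
There is a parameterisation $\pi\mapsto(\varphi^\Lu_\pi,\rho^\Lu_\pi)$ over $F$ which satisfies the conjectures and whose parameters are unramified.
\end{thm}

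Solleveld \cite{So} extended this to ramified groups. The formula for formal degrees has since been studied far beyond unipotent representations; see for instance \cite{BP,Fu,Ta}. Those works establish the formula for a given correspondence. The converse question has the following history.
\begin{enumerate}
\item[(a)] Reeder \cite{Re1} computed the formal degrees of the unipotent discrete series of split exceptional groups as rational functions of $q$, and used them to identify $L$-packets.
\item[(b)] Feng and Opdam \cite{FO} proved that the formal degree of a supercuspidal unipotent representation, as a function of $q$, determines its parameter among the unramified ones up to twist. This is the basis of \cite[Theorem 4.5.1(b)]{Op}.
\item[(c)] Uniqueness is also stated in \cite[Theorem 1.1]{FOS} and \cite[Theorem 1]{So}. These statements concern maps into the set of unramified parameters, and their proofs go back to \cite{Op}.
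\item[(d)] Gross and Reeder \cite{GR} used the conjecture to constrain the parameters, including wild ones, of other discrete series.
\end{enumerate}
Two of our tools are borrowed. Computing formal degrees by the Euler--Poincar\'e formula of Schneider and Stuhler \cite{SS} is Reeder's method \cite{Re1}. Recovering a parameter of a classical group from Plancherel densities is an idea used by Gan and Savin \cite{GS}, and Section \ref{sec:cl} adapts it.

\section{Formal degrees for exceptional groups}

In this section $G$ is adjoint and absolutely simple, of type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. Thus $G^\vee$ is simply connected. Let $\gf$ be its Lie algebra and $W$ its Weyl group.

\subsection{Cyclotomic exponents}
Let $\varphi$ be any discrete parameter. Let $H^+$ be the centraliser of $\varphi(I_F)$ in $G^\vee$. Let $H$ be its identity component, with Lie algebra $\hf=\gf^{I_F}$. The element $\varphi(\Fr)$ acts on $\hf$ by an automorphism $s$ of finite order. Let $A$ be the component group of the centraliser in $H$ of $\varphi(\SL_2(\mathbb C))$. Taking products over the blocks of $\hf$, put
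\[
\kappa=\prod_{m=0}|1-\lambda|,\qquad
R(x)=\prod_{m>0}(x^m-\lambda)\Big/\prod_{m\geq0}(x^{m+1}-\lambda).
\]
Since $\varphi$ is discrete there is no block $(0,1)$.

Write $\hf$ as a direct sum of $s$-stable ideals, which we call \emph{factors}. A factor is either a minimal $s$-stable semisimple ideal, or a central ideal on which $s$ has a cyclotomic polynomial $\Phi_j$ as characteristic polynomial. If $s$ permutes $k$ simple ideals cyclically and $s^k$ acts on one of them with twisted type $Y$, we say that the factor has type $Y(q^k)$. Then $R$ is the product of the corresponding functions $R_\ff$ of the factors $\ff$. On an $s$-stable Cartan subalgebra of $\ff$ we have the coset $W_\ff s$ of the Weyl group of $\ff$. An element of it is \emph{elliptic} if it has no nonzero fixed vector.

\begin{lemma}\label{lem:pole}
Each $R_\ff$ is a product of integral powers of the $\Phi_d$ with $d\geq 2$. If $\Phi_d^a$ divides its denominator, then $\Phi_d^a$ divides the characteristic polynomial of some elliptic element of $W_\ff s$.
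\end{lemma}

\begin{proof}
For a central factor $R_\ff=\Phi_j^{-1}$. Let $\ff$ be semisimple of rank $n$. The action of $s$ and $\SL_2(\mathbb C)$ on $\ff$ gives a discrete unramified parameter of an unramified adjoint group $G'$. By \cite[Theorems 3.5.1, 3.8.1 and 3.8.2]{Op}, it gives the central character of an Iwahori-spherical discrete series representation $\delta$. This representation lies in a continuous family of Hecke algebra modules indexed by $q>1$. Its formal degree is \eqref{eq:gamma}, for $V=\ff$, times a constant independent of $q$.

The Euler--Poincar\'e formula \cite{SS,Re1} says that
\[
\fdeg(\delta)=\sum_{f}(-1)^{\dim f}\,\dim(\delta^{U_f})/\textup{Vol}(G'_f).
\]
Here $f$ runs over the orbits of facets, $G'_f$ is the stabiliser, and $U_f$ is the pro-unipotent radical of the parahoric subgroup $\mathbb P_f$. Expand the regular character of $\mathbb P_f/U_f$ in Deligne--Lusztig characters \cite[7.5]{DL}. This gives
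\[
\frac{\dim(\delta^{U_f})}{\textup{Vol}(\mathbb P_f)}=\frac{q^{n/2}}{|W_f|}\sum_{y}\frac{m(y)}{\det(q-\bar y)}.
\]
The sum is over the elements $y$ of the Frobenius coset of the affine Weyl group which stabilise $f$, and $\bar y$ is the linear part of $y$. The integer $m(y)$ is the multiplicity in $\delta^{U_f}$ of the unipotent Deligne--Lusztig character attached to $y$, with the sign which makes its degree positive.

The multiplicities of the principal series characters in $\delta^{U_f}$ are constant in the family. Hence $m(y)$ is independent of $q$, by \cite[4.23]{Lu1}. By transitivity of Harish-Chandra induction, $m(y)$ is also independent of the facet $f$ stabilised by $y$. So the total contribution of the class of $y$ is a multiple of the Euler characteristic of its affine space of fixed points, taken modulo a lattice of translations. This vanishes unless $\bar y$ is elliptic. Therefore
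\[
\fdeg(\delta)=q^{n/2}\sum_{w\text{ elliptic}}\frac{a_w}{\det(q-w)}
\]
with $a_w\in\mathbb Q$ independent of $q$. Since this holds for all prime powers $q$, it is an identity of functions. The zeros and poles of $R_\ff$ are roots of unity and $R_\ff(1)\ne0,\infty$, so both assertions follow.
\end{proof}

Write $R=\prod_d\Phi_d^{e_d}$. We speak of a \emph{zero} or a \emph{pole} at $d$ if $e_d>0$ or $e_d<0$. Formula \eqref{eq:gamma} becomes
\begin{equation}\label{eq:d}
d(\varphi,\rho)=q^{\Sw/2}\,c\,X,\qquad
c=\frac{\kappa\dim(\rho)}{|S_\varphi|},\qquad
X=\prod_d\Big(\frac{\Phi_d(q)}{q^{\deg\Phi_d/2}}\Big)^{e_d},
\end{equation}
where $\Sw=\Sw(\Ad\circ\varphi)$.

\begin{lemma}\label{lem:const}
\begin{enumerate}
\item[(a)] $\kappa$ is an integer dividing $|S_\varphi|$, and $|S_\varphi|$ divides $\kappa\,|A|\,|\pi_0(H^+)|$.
\item[(b)] The only primes which can divide $|S_\varphi|$ are $2$, $3$, and in type $E_8$ also $5$.
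\item[(c)] Suppose that $G^\vee$ has type $G_2$, $D_4$, $F_4$ or $E_6$ and that $H$ has maximal rank. Then $\pi_0(H^+)$ is a $p$-group, and $d(\varphi,\rho)\geq X/|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T'$ be the connected centraliser of $\varphi(\SL_2(\mathbb C))$ in $H$. The automorphism $s$ has no fixed vector in its Lie algebra, so $T'$ is a torus, and $|T'^s|=\kappa$. The group $T'^s$ is the kernel of $S_\varphi\cap H\to A$.

(b) Suppose that $x\in S_\varphi$ has prime order $\ell$ outside the list. Then $\ell$ divides neither a coefficient of the highest root nor $|Z(G^\vee)|$. So the centraliser of $x$ is a proper Levi subgroup $L$, and $x\in Z(L)^\circ$. The group $\varphi(L_F)$ normalises $L$, and $\varphi(L_F)\cap G^\vee\subset L$. Hence it acts on $Z(L)^\circ$ through a group of order at most $3$, which fixes $x$. The image of the norm map on $Z(L)^\circ$ is then a nontrivial torus centralising $\varphi$. This is impossible.

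(c) The group $\varphi(I_F)$ lies in a maximal torus. It is generated by one element, whose centraliser is connected, together with the $p$-group $Q$ which is the image of wild inertia. Thus $\pi_0(H^+)$ is a $p$-group \cite[2.16]{St} and a subquotient of $W$. It is trivial if $Q$ is central.

Otherwise the roots trivial on $Q$ form a proper closed subsystem. So at least $6$, $12$, $16$, respectively $32$ roots are nontrivial on $Q$. Each contributes at least $1$ to $\Sw$, by the Hasse--Arf theorem. The largest Sylow subgroup of $W$ has order $4$, $64$, $128$, respectively $128$. So $q^{\Sw/2}\geq|\pi_0(H^+)|$ in all cases, and we conclude by (a).
\end{proof}

\begin{definition}
An integer $d$ is \emph{visible} if $d\notin\{1,2,6\}$, and in type $E_8$ also $d\neq4$. The \emph{signature} of $\varphi$ is the family of the $e_d$ with $d$ visible.
\end{definition}

Data attached to a second parameter $\varphi'$ will carry a prime.

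\begin{prop}\label{prop:sig}
If $d(\varphi,\rho)=d(\varphi',\rho')$, then $\varphi$ and $\varphi'$ have the same signature. If $q\neq2$ then also $e_6=e_6'$.
\end{prop}

\begin{proof}
Let $d$ be visible, or let $d=6$ and $q\ne2$. By Zsigmondy's theorem \cite{Zs} there is a prime $\ell$ modulo which $q$ has order $d$. As $\ell\equiv1 \bmod d$, Lemma \ref{lem:const} shows that $c$ and $c'$ are $\ell$-adic units. The prime $\ell$ divides $\Phi_j(q)$ exactly for $j=d\ell^k$ with $k\geq0$, and these $j$ are visible when $k>0$. Compare the $\ell$-adic valuations of the squares of the two sides, using descending induction on $d$.
\end{proof}

Outside type $E_8$, two parameters with the same signature satisfy
\begin{equation}\label{eq:ratio}
X'/X=\big(\Phi_2(q)/q^{1/2}\big)^{e_2'-e_2}\big(\Phi_6(q)/q\big)^{e_6'-e_6}.
\end{equation}
We shall use that $\Phi_2(q)^2/q\geq 9/2$ and $\Phi_6(q)/q\geq3/2$.

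\subsection{The unramified parameters}
Up to twisting, a discrete unramified parameter is a pair $(s,u)$. Here $s$ is an automorphism of $\gf$ in the class of $\theta$ with semisimple fixed algebra $\gf^s$, and $u$ is a distinguished nilpotent class of $\gf^s$. The possible $s$ correspond to the nodes of the twisted affine diagram modulo its symmetries. The diagram also gives the eigenspaces of $s$ as $\gf^s$-modules \cite{Re2}. They are decomposed under $\SL_2(\mathbb C)$ by the Clebsch--Gordan rule, starting from the Jordan types in \cite{La}.

Table 1 lists all cases. The first column gives $\gf^s$ and $u$, by a Bala--Carter label or a partition; a factor without such a label carries its regular class. The second column gives the $m$ of the blocks with $\lambda=1$, with multiplicities as exponents. After the symbol $[k]$ it gives the $m$ for any one $\lambda$ of order $k$. If $n_{k,m}$ denote these multiplicities, then
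\[
R(x)=\prod_k\prod_{m>0}\Phi_k(x^m)^{n_{k,m}-n_{k,m-1}}.
\]
The last column gives the resulting signature in the form ``zeros $\mid$ poles''. For example, the row $2A_4$ in type $E_8$ has
\[
R(x)=\frac{(x-1)^2}{(x^5-1)^2}\cdot\frac{\Phi_5(x)^2}{\Phi_5(x^4)\Phi_5(x^6)}
=\frac1{\Phi_5^2\Phi_{10}^2\Phi_{15}\Phi_{20}\Phi_{30}}.
\]
For split groups these functions are, up to normalisation, the formal degrees studied in \cite{Re1}.

{\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{l>{\raggedright\arraybackslash}p{6.7cm}>{\raggedright\arraybackslash}p{6.0cm}}
\multicolumn{3}{c}{\textsc{Table 1.} Discrete unramified parameters and their signatures}\\[2pt]
\head{G_2}
\row{G_2}{$1,5$}{5}{3}
\row{G_2(a_1)}{$1^3,2$}{-}{3}
\row{2A_1}{$1^2$; $[2]\,1,2$}{-}{-}
\row{A_2}{$1,2$; $[3]\,1$}{-}{3}
\head{{}^3D_4}
\row{G_2}{$1,5$; $[3]\,3$}{5,9}{3^2,12}
\row{G_2(a_1)}{$1^3,2$; $[3]\,0,1^2$}{-}{3^2}
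\row{2A_1}{$1^2$; $[2]\,1,2$; $[3]\,1$; $[6]\,0,1$}{-}{12}
\row{A_2}{$1,2$; $[3]\,1,3$}{9}{3^2,12}
\head{F_4}
\row{F_4}{$1,5,7,11$}{5,7,11}{3^2,4^2,8,12}
\row{F_4(a_1)}{$1,2,3,5^2,7$}{5^2,7}{3^2,4^2,8}
\row{F_4(a_2)}{$1^3,2,3,4,5^2$}{5}{3^2}
\row{F_4(a_3)}{$1^6,2^4,3^2$}{-}{3^2,4^2}
\row{B_4}{$1,3,5,7$; $[2]\,2,5$}{5,7,10}{4^2,8,12}
\row{B_4(5,3,1)}{$1^4,2^2,3^2$; $[2]\,1^2,2^2$}{-}{4^2}
\row{C_3A_1}{$1^2,3,5$; $[2]\,1,2,4,5$}{5,8}{4^2,12}
\row{C_3(4,2)A_1}{$1^4,2,3$; $[2]\,1^2,2^3,3$}{-}{8}
\row{2A_2}{$1^2,2^2$; $[3]\,1^2,2,3$}{-}{3^2,12}
\row{A_3A_1}{$1^2,2,3$; $[2]\,1^2,2,3$; $[4]\,1,2$}{-}{4^2,8,12}
\head{E_6}
\row{E_6}{$1,4,5,7,8,11$}{7,11}{3^3,9,12}
\row{E_6(a_1)}{$1,2,3,4,5^2,7,8$}{5,7}{3^3,9}
\row{E_6(a_3)}{$1^3,2^3,3^2,4^2,5^2$}{-}{3^3}
\row{A_5A_1}{$1^2,2,3,4,5$; $[2]\,1,2^2,3,4,5$}{-}{3,12}
\row{3A_2}{$1^3,2^3$; $[3]\,0,1^3,2^2,3$}{-}{3^3,9,12}
\head{{}^2E_6}
\row{F_4}{$1,5,7,11$; $[2]\,4,8$}{5,7,11,16}{3^2,4^2,10,12,18}
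\row{F_4(a_1)}{$1,2,3,5^2,7$; $[2]\,0,2,4,5$}{5^2,7}{3^2,4^2,12}
\row{F_4(a_2)}{$1^3,2,3,4,5^2$; $[2]\,2^2,3,4$}{4^2,5}{3^2,10}
\row{F_4(a_3)}{$1^6,2^4,3^2$; $[2]\,0^2,1^3,2^3$}{-}{3^2,4^2}
\row{C_4}{$1,3,5,7$; $[2]\,2,4,5,8$}{5,7,16}{4^2,12,18}
\row{C_4(6,2)}{$1^2,2,3^2,5$; $[2]\,1,2^2,4^2,5$}{5,8^2}{4^2,10,12}
\row{B_3A_1}{$1^2,3,5$; $[2]\,0,2,3,4$; $[4]\,\frac12,\frac52,\frac72$}{5}{18}
\row{2A_2}{$1^2,2^2$; $[2]\,1,2$; $[3]\,1^2,2,3$; $[6]\,0,1,2$}{-}{3^2,12,18}
\row{A_3A_1}{$1^2,2,3$; $[2]\,0,2^2,4$; $[4]\,\frac12,\frac32,\frac52,\frac72$}{4,8}{10,18}
\head{E_7}
\row{E_7}{$1,5,7,9,11,13,17$}{11,13,17}{3^2,4^2,8,10,12,14,18}
\row{E_7(a_1)}{$1,3,5^2,7,8,9,11,13$}{5,11,13}{3^2,4^2,10,12,14}
\row{E_7(a_2)}{$1^2,3,4,5^2,7^2,8,9,11$}{7^2,11}{3^2,4^2,8,10,12}
\row{E_7(a_3)}{$1^2,2,3^2,4,5^3,7^2,8,9$}{5,7^2}{3^2,4^2,8,10}
\row{E_7(a_4)}{$1^4,2^2,3^3,4^2,5^4,6,7$}{5^2}{3^2,4^2,8}
\row{E_7(a_5)}{$1^6,2^4,3^5,4^3,5^3$}{-}{3^2,4^2}
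\row{D_6A_1}{$1^2,3,5^2,7,9$; $[2]\,2,3,4,5,7,8$}{5,7,9,14}{4^2,8,10,12,18}
\row{D_6(9,3)A_1}{$1^3,3^2,4,5^2,7$; $[2]\,1,2^2,3,4,5^2,6$}{5,7,10}{4^2,8,12,14}
\row{D_6(7,5)A_1}{$1^4,2,3^3,4,5^2$; $[2]\,1^2,2^3,3^2,4^2,5$}{5}{4^2,10,12}
\row{A_7}{$1,2,\dots,7$; $[2]\,0,2^2,4^2,5,6,8$}{4,8,16}{10,14,18}
\row{A_5A_2}{$1^2,2^2,3,4,5$; $[3]\,1^2,2,3^2,4,5$}{-}{3^2,12,18}
\row{2A_3A_1}{$1^3,2^2,3^2$; $[2]\,0^2,1,2^3,3,4$; $[4]\,(\frac12)^2,(\frac32)^2,(\frac52)^2,\frac72$}{-}{10,14,18}
\head{E_8}
\row{E_8}{$1,7,11,13,17,19,23,29$}{11,13,17,19,23,29}{3^4,5^2,8^2,9,10^2,12^2,14,15,18,20,24,30}
\row{E_8(a_1)}{$1,5,7,9,11,13,14,17,19,23$}{7,11,13,17,19,23}{3^4,5^2,8^2,10^2,12^2,15,18,20,24}
\row{E_8(a_2)}{$1,3,5,7,8,9,11^2,13,14,17,19$}{7,11^2,13,17,19}{3^4,5^2,9,10^2,12^2,15,18,20}
\row{E_8(a_3)}{$1^2,4,5^2,7,8,9^2,11,13^2,14,17$}{11,13^2,17}{3^4,5^2,10^2,12,14,15,18}
\row{E_8(a_4)}{$1,2,3,4,5^2,7^3,8,9^2,11^2,13,14$}{7^3,9,11^2,13}{3^4,5^2,8^2,10^2,12^2,15}
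\row{E_8(b_4)}{$1^2,2,3^2,5^3,6,7^2,8^2,9,10,11^2,13$}{5^3,11,13}{3^4,9,12^2,14}
\row{E_8(a_5)}{$1^3,2,3,4,5^4,6^2,7^3,8,9,10,11^2$}{5^3,7,11}{3^4,8^2,12^2}
\row{E_8(b_5)}{$1^4,2,3^2,4^3,5^3,7^3,8^3,9^2,11$}{7^3,11}{3^4,5^2,9,10^2,12}
\row{E_8(a_6)}{$1^3,2,3^5,4^3,5^3,6^3,7^3,8,9^2$}{3^5,9}{5^2,8^2,10^2}
\row{E_8(b_6)}{$1^4,2^4,3^5,4^3,5^6,6^2,7^3,8$}{5^3,7}{3^4,8^2,9}
\row{E_8(a_7)}{$1^{10},2^{10},3^{10},4^6,5^4$}{-}{3^4,5^2}
\row{E_7A_1}{$1^2,5,7,9,11,13,17$; $[2]\,4,5,8,9,13,14$}{11,13,16,17,26}{3^2,10^2,12^2,14,18,20,30}
\row{E_7(a_1)A_1}{$1^2,3,5^2,7,8,9,11,13$; $[2]\,2,3,5,6,7,8,10,11$}{5,11,13,20}{3^2,8^2,12,14,18,24}
\row{E_7(a_2)A_1}{$1^3,3,4,5^2,7^2,8,9,11$; $[2]\,1,2,3,4^2,5,7,8^2,9$}{7^2,11,14,16}{3^2,10^2,12^2,18,20}
\row{E_7(a_3)A_1}{$1^3,2,3^2,4,5^3,7^2,8,9$; $[2]\,0,1,2,3,4^2,5^3,6,7,8$}{5,7^2}{3^2,12^2,18}
\row{E_7(a_4)A_1}{$1^5,2^2,3^3,4^2,5^4,6,7$; $[2]\,0,1^3,2^3,3^2,4^3,5^3,6$}{5^2}{3^2,12^2,14}
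\row{E_7(a_5)A_1}{$1^7,2^4,3^5,4^3,5^3$; $[2]\,1^3,2^6,3^5,4^3,5$}{-}{3^2,8^2,10^2,12}
\row{D_8}{$1,3,5,7^2,9,11,13$; $[2]\,2,4,5,7,8,9,11,14$}{7,9,11,13,22,28}{8^2,10^2,12^2,20,24,30}
\row{D_8(13,3)}{$1^2,3,5^2,6,7^2,9,11$; $[2]\,1,2,4,5^2,6,7,8,10,11$}{5,7,9,11,20}{8^2,12^2,18,24}
\row{D_8(11,5)}{$1^2,3^3,4,5^2,6,7^2,9$; $[2]\,1,2,3^2,4^2,5,6^2,7,8,9$}{3^3,7,9,12}{8^2,10^2,14,20}
\row{D_8(9,7)}{$1^3,2,3^3,4,5^3,6,7^2$; $[2]\,1,2^3,3^2,4^2,5^3,6,7,8$}{5^2,7,10}{8^2,12^2,18}
\row{D_8(7,5,3,1)}{$1^6,2^4,3^6,4^2,5^2$; $[2]\,1^4,2^6,3^4,4^4,5^2$}{-}{10^2,12^2}
\row{E_6A_2}{$1^2,2,4,5,7,8,11$; $[3]\,1,3,4,5,7,8,9$}{7,11,21}{3^4,9,12,15,18,30}
\row{E_6(a_1)A_2}{$1^2,2^2,3,4,5^2,7,8$; $[3]\,1,2,3^2,4,5^2,6,7$}{5,7,15}{3^4,9,12^2,18,24}
\row{E_6(a_3)A_2}{$1^4,2^4,3^2,4^2,5^2$; $[3]\,1^3,2^3,3^4,4^2,5$}{-}{3^4,12^2,15,18}
\row{A_8}{$1,2,\dots,8$; $[3]\,1,3^2,4,5,6,7,9$}{9,27}{3^4,12^2,15,24,30}
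\row{D_5A_3}{$1^2,2,3^2,4,5,7$; $[2]\,0,2^2,3,4^2,5,6$; $[4]\,\frac12,\frac32,\frac52,(\frac72)^2,\frac92,\frac{11}2,\frac{13}2$}{7}{10^2,18,30}
\row{D_5(7,3)A_3}{$1^3,2^2,3^3,4,5$; $[2]\,1^3,2^2,3^3,4,5$; $[4]\,1^2,2^3,3^2,4^2,5$}{-}{8^2,12^2,20,24}
\row{A_7A_1}{$1^2,2,\dots,7$; $[2]\,0,2^2,4^2,5,6,8$; $[4]\,\frac12,\frac32,\dots,\frac{13}2$}{8,16}{10^2,14,18,30}
\row{2A_4}{$1^2,2^2,3^2,4^2$; $[5]\,1^2,2^2,3^2,4,5$}{-}{5^2,10^2,15,20,30}
\row{A_5A_2A_1}{$1^3,2^2,3,4,5$; $[2]\,1,2^2,3,4,5$; $[3]\,1^2,2,3^2,4,5$; $[6]\,1,2^2,3^2,4$}{-}{3^2,12,18,24,30}
\hline
\end{longtable}
}

For a few rows we need the complete function $R$ and the constant $c$. They are given in Table 2. The groups $S_\varphi$ come from the component groups of nilpotent classes \cite[\S 13.1]{Ca}.

\begin{center}\small
\textsc{Table 2}\\[3pt]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllccl}
\hline
type & row & $1/R$ & $\kappa$ & $|S_\varphi|$ & values of $c$\\
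\hline
$G_2$ & $G_2(a_1)$ & $\Phi_2^2\Phi_3$ & 1 & 6 & $1/6,\ 1/3$\\
 & $2A_1$ & $\Phi_2^2\Phi_6$ & 1 & 2 & $1/2$\\
 & $A_2$ & $\Phi_3\Phi_6$ & 1 & 3 & $1/3$\\
${}^3D_4$ & $G_2(a_1)$ & $\Phi_2^2\Phi_3^2\Phi_6^2$ & 3 & 6 & $1/2,\ 1$\\
 & $2A_1$ & $\Phi_2^2\Phi_6^2\Phi_{12}$ & 1 & 2 & $1/2$\\
$F_4$ & $F_4(a_3)$ & $\Phi_2^4\Phi_3^2\Phi_4^2$ & 1 & 24 & $1/24,\ 1/12,\ 1/8$\\
 & $B_4(5,3,1)$ & $\Phi_2^4\Phi_4^2\Phi_6^2$ & 1 & 8 & $1/8,\ 1/4$\\
 & $C_3(4,2)A_1$ & $\Phi_2^4\Phi_6^2\Phi_8$ & 1 & 4 & $1/4$\\
$E_6$ & $E_6(a_3)$ & $\Phi_2^2\Phi_3^3\Phi_6^2$ & 1 & 6 & $1/6$\\
 & $A_5A_1$ & $\Phi_2^2\Phi_3\Phi_6^2\Phi_{12}$ & 1 & 6 & $1/6$\\
${}^2E_6$ & $F_4(a_3)$ & $\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3$ & 4 & 24 & $1/6,\ 1/3,\ 1/2$\\
 & $2A_2$ & $\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$ & 1 & 3 & $1/3$\\
$E_7$ & $E_7(a_5)$ & $\Phi_2^7\Phi_3^2\Phi_4^2\Phi_6^3$ & 1 & 12 & $1/12,\ 1/6$\\
 & $A_5A_2$ & $\Phi_2\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$ & 1 & 6 & $1/6$\\
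\hline
\end{tabular}
\end{center}

\begin{prop}\label{prop:unr}
If $\varphi$ and $\varphi'$ are discrete and unramified and $d(\varphi,\rho)=d(\varphi',\rho')$, then $\varphi'$ is a twist of $\varphi$.
\end{prop}

\begin{proof}
Within each type the signatures in Table 1 are distinct, except for the rows $G_2(a_1)$ and $A_2$ in type $G_2$. By Table 2 the quotient of the degrees for these two rows is at most $\Phi_6(q)/\Phi_2(q)^2<1$.
\end{proof}

\subsection{Ramified parameters}
Now let $\varphi'$ be a discrete parameter with $H'\neq G^\vee$. Let $\Psi$ be the root system of $H'$ and let $C=W_{H'}s'$ be its Weyl coset. We say that $d$ \emph{fills} if $-e'_d\deg\Phi_d$ is the rank of $G^\vee$. By Lemma \ref{lem:pole}, $H'$ then has maximal rank, so $\Psi$ is a proper closed subsystem and $C\subset W\theta$. Moreover $C$ contains a \emph{filling element}, whose characteristic polynomial is a power of $\Phi_d$.

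\begin{lemma}\label{lem:fill}
If a multiple of $3$ fills, all components of $\Psi$ have type $A_2$, $D_4$ or $E_6$. If a multiple of $5$ fills, they all have type $A_4$.
\end{lemma}

\begin{proof}
Let $\ell=3$ or $5$. A power of the filling element has order $\ell$ and no fixed vector. It stabilises every component, since otherwise the sum over the orbit of a root would be a nonzero fixed vector. Among the components of proper closed subsystems, only the listed types have such an automorphism.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $G^\vee$ have type $E_6$ or $E_7$, and let $\ff$ be a factor of $\hf'$. The types $F_4$, $E_6$ and ${}^2E_6$ can occur only if $G^\vee$ has type $E_7$. Furthermore:
\begin{enumerate}
\item[(a)] If $\ff$ has a pole at $3$, then either it has no other visible pole, or it has type ${}^3D_4$, $F_4$, $E_6$ or ${}^2E_6$.
\item[(b)] If $\ff$ has poles at $10$ and $12$, it has type ${}^2E_6$.
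\item[(c)] If $\ff$ has a pole at $14$, it has no pole at $12$ or $18$.
\item[(d)] If $\ff$ has a pole at $18$ and is not of type ${}^2E_6$, it has no other visible pole and no zero at $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H'$ centralises a noncentral semisimple element. So it lies in a subgroup of type $A_5A_1$, $3A_2$ or $D_5T_1$ of $E_6$, or of type $D_6A_1$, $A_7$, $A_5A_2$ or $E_6T_1$ of $E_7$. This gives the first assertion. It also excludes $B_n$ and $C_n$ for $n\geq6$, as well as $D_7$ and $G_2\times G_2$ (see \cite{Dy} for the last).

The poles of the exceptional types are in Table 1. For the classical types Lemma \ref{lem:pole} gives the following.
\begin{itemize}
\item A pole of $A_n$ divides $n+1$.
\item A pole of ${}^2A_n$ is congruent to $2$ modulo $4$ and is at most $2n+2$.
\item A pole of $B_n$, $C_n$, $D_n$ or ${}^2D_n$ divides $2j$ but not $j$, for some part $j$ of a partition of $n$. The number of parts is even for $D_n$ and odd for ${}^2D_n$.
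\end{itemize}
Finally, $Y(q^k)$ has a pole at $d$ only if $Y$ has one at $d/\gcd(d,k)$.

Since the rank is at most $7$, the noncentral factors which can have a given pole are:
\[
\begin{array}{rl}
3:& A_2,\ A_5,\ G_2,\ A_2(q^2),\ {}^3D_4,\ F_4,\ E_6,\ {}^2E_6;\\
10:& {}^2A_4,\dots,{}^2A_7,\ B_5,\ C_5,\ {}^2D_5,\ D_6,\ A_1(q^5),\ {}^2E_6;\\
14:& {}^2A_6,\ {}^2A_7,\ A_1(q^7);\\
18:& {}^2A_2(q^3),\ {}^2E_6.
\end{array}
\]
A central factor has a single pole. For ${}^2A_2$ the two possible functions are $\Phi_4/(\Phi_2^2\Phi_6)$ and $1/(\Phi_2^2\Phi_6)$. Now (a)--(d) follow by inspection.
\end{proof}

\begin{thm}\label{thm:exc}
Let $\varphi$ be a discrete unramified parameter and $\varphi'$ an arbitrary discrete parameter. Suppose that $d(\varphi,\rho)=d(\varphi',\rho')$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\varphi'=z\cdot\varphi$ for some $z\in H^1(W_F,Z(G^\vee))$.
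\item[(2)] $G$ has type $E_7$, $\varphi$ lies in the row $E_7(a_5)$, $\dim\rho=2$ and $\dim\rho'=1$. Moreover $\Sw'=0$, and the centraliser of $\varphi'(I_F)$ is a Levi subgroup of type $E_6T_1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\varphi'(I_F)$ is central we apply Proposition \ref{prop:unr}. So let $H'\neq G^\vee$. By Proposition \ref{prop:sig}, $\varphi'$ has the signature of the row of $\varphi$. We write $d$ and $d'$ for the two degrees, and $A'$ for the group $A$ of $\varphi'$.

\medskip\noindent\emph{Type $E_8$.}
In every row some visible integer fills.

Suppose first that $5$, $10$, $15$ or $30$ fills. In the last two cases $\Psi$ is empty by Lemma \ref{lem:fill}, so $C$ is a single element. In the first two cases the filling element is $\pm w$ with $w$ of order $5$. An element of $C$ acts, with this same sign, as a permutation in $S_5$ on the span of each component, and as $w$ on the orthogonal complement of $\Psi$. If it is elliptic, its eigenvalues have order $5$ for the sign $+$, and order $2$, $6$ or $10$ for the sign $-$. In all four cases there is only one visible pole. But no row has only one pole.

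Ten rows remain. Each of them falls under one of the next two cases.

Suppose that $12$ fills, with filling element $w$, and that there is a pole at $14$, $18$ or $20$. A component of type $E_6$ would be $w$-stable, which is impossible since its rank is not divisible by $4$. So the components have type $A_2$ or $D_4$. Then $\langle W_{H'},w\rangle$ has order $2^a3^b$, which excludes $14$ and $20$. Its $3$-elements lie in $\langle W_{H'},w^4\rangle$. This group stabilises each component, and acts on the orthogonal complement of $\Psi$ through a group of order at most $3$. Neither $A_2$ nor $D_4$ has an automorphism of order $9$, so $18$ is excluded too.

Suppose that $8$ fills, with filling element $w$, and that either $3$ fills or there is a pole at $18$. All elements of odd order of $\langle W_{H'},w\rangle$ lie in $W_{H'}$. If $3$ fills, it follows that $C=W_{H'}$. So $W_{H'}$ contains an elliptic element of order $3$, and the components have type $A_2$ or $E_6$. They are stable under $w\in W_{H'}$, which contradicts their ranks. If there is a pole at $18$, then $W_{H'}$ has an element of order $9$. So $\Psi$ has a component $E_6$, $E_7$ or $A_8$, necessarily $w$-stable. None of these has an automorphism whose characteristic polynomial is a power of $\Phi_8$.

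\medskip\noindent\emph{Type $G_2$.}
If $\varphi$ is not in the row $2A_1$, then $3$ fills. So $H'$ is a torus or has type $A_2$, and $R'=1/\Phi_3$. This rules out the row $G_2$. For the other two rows $d<X'/3$ by Table 2, while $d'\geq X'/3$ by Lemma \ref{lem:const}(c).

In the row $2A_1$ we have $d=X/2$. Suppose that $H'$ has rank $2$. If it has type $A_2$, the signature forces the twisted type with the minimal nilpotent class. Then $A'=1$ and $d'\geq X'=X$. Otherwise $|A'|\leq2$ and $1/R'$ has degree $2$, so $X'>X$ by \eqref{eq:ratio} and $d'>X/2$.

Suppose that $H'$ has rank at most $1$. Then $e_6'\neq e_6$, so $q=2$. The $3$-adic valuation of $d$ is $-3$ and that of $X'$ is at least $-1$. Hence $S_{\varphi'}$ has a subgroup of order $9$, and this subgroup lies in a maximal torus. Its nontrivial elements have semisimple centralisers, as $\varphi'$ is discrete. But a maximal torus of $G_2$ contains only two nontrivial $3$-elements with semisimple centraliser.

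\medskip\noindent\emph{Type ${}^3D_4$.}
Here $3$ or $12$ fills. By Lemma \ref{lem:fill}, $\Psi$ is empty or of type $A_2$, and $R'$ is $1/\Phi_3^2$ or $1/\Phi_{12}$. So $\varphi$ is in one of the two rows of Table 2. By \eqref{eq:ratio} we have $X'/X\geq\frac92\cdot\frac94>10$. As $|A'|\leq3$ and $c\leq1$, we get $d'>d$.

\medskip\noindent\emph{Type $F_4$.}
Note that $F_4$ has no closed subsystem consisting of two copies of $A_2$ with the same root length. So a component of type $A_2$ is stable under $C$, and there is none if $4$, $8$ or $12$ fills.

If $3$ fills, Lemma \ref{lem:fill} shows that either $R'=1/\Phi_3^2$ or $\hf'$ has type ${}^3D_4$. No row of type $F_4$ has one of the resulting signatures. If $12$ fills, then $\hf'$ is central or of type ${}^3D_4$, and so has no pole at $4$. Only the rows $B_4(5,3,1)$ and $C_3(4,2)A_1$ are left. In these $4$ or $8$ fills, so $\Psi$ has no component $A_2$, and $A'$ is a $2$-group.

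We claim that $6$ fills as well. For $q\neq2$ this follows from Proposition \ref{prop:sig}. For $q=2$ the $3$-adic valuation of $d$ is $-6$. By Lemma \ref{lem:const}(a),(c), that of $d'$ is at least $e_2'+e_6'$. Since $e_2'\geq-4$ and $e_6'\geq-2$, the claim follows. So $\Psi$ is empty, or it has type $D_4$ and $C$ induces a triality. Either way every element of $C$ has order divisible by $3$. This is impossible when $4$ or $8$ fills.

\medskip\noindent\emph{Type ${}^2E_6$.}
We apply Lemma \ref{lem:factor}; no factor has type $F_4$, $E_6$ or ${}^2E_6$. Double poles at both $3$ and $4$ need rank $8$ unless some factor has both poles, which (a) forbids. The same holds for a double pole at $3$ together with a pole at $10$. Poles at $10$ and $12$ need rank $8$ by (b). A factor with a pole at $18$ is all of $\hf'$, and (d) applies. This excludes every row.

\medskip\noindent\emph{Type $E_6$.}
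A factor with a pole at $9$ is all of $\hf'$, and by Lemma \ref{lem:factor}(a) it has no pole at $3$. This leaves the rows $E_6(a_3)$ and $A_5A_1$, where $d=X/6$.

In the first of these $3$ fills. In the second, $H'$ also has rank $6$. Indeed, otherwise one factor would have poles at $3$ and $12$, and the signature would be that of a row of type ${}^3D_4$, which it is not. The factor with the pole at $12$ then has rank $4$, by Lemma \ref{lem:factor}(a), so it is central or of type ${}^3D_4$ or ${}^2A_2(q^2)$. No root of $E_6$ is orthogonal to a subsystem $D_4$. So in both rows there are two possibilities.
\begin{itemize}
\item $\hf'$ is the sum of a factor ${}^3D_4$ and a central factor with $R_\ff=1/\Phi_3$. Then $X'=X$ and $|A'|\leq4$, so $d'\geq X/4>d$.
\item Every factor has type $A_2$ or ${}^2A_2(q^2)$, or is central with $R_\ff$ equal to $1/\Phi_3$ or $1/\Phi_{12}$. Then $e_2',e_6'\geq0$, so $X'>10X$. As $|A'|\leq27$, again $d'>d$.
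\end{itemize}

\medskip\noindent\emph{Type $E_7$.}
A factor with a pole at $14$ or $18$ has rank at least $6$, so it accounts for the whole signature. Lemma \ref{lem:factor}(c) then excludes all rows with a pole at $14$. The remaining rows have a pole at $18$, or poles at $10$ and $12$, or double poles at $3$ and $4$. Counting ranks as above, Lemma \ref{lem:factor} shows that $\hf'$ has a factor of type $F_4$ or ${}^2E_6$.

Suppose there is a factor $F_4$. The normaliser of $F_4$ in $G^\vee$ is $F_4\times\SL_2$, and $\gf=(52,1)\oplus(1,3)\oplus(26,3)$ \cite{Dy}. The group $\varphi'(I_F)$ lies in this $\SL_2$. It is not abelian, since otherwise $\hf'$ would meet $(26,3)$ and $F_4$ would not be an ideal. So $H'=F_4$, and the centraliser of $\varphi'(I_F)$ in $\SL_2$ has order $2$. The only signature common to the types $E_7$ and $F_4$ is that of $E_7(a_5)$ and $F_4(a_3)$. Thus $c'\geq1/48$ and $c\leq1/6$, and \eqref{eq:ratio} gives
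\[
d'/d\geq\tfrac18\cdot(\tfrac92)^{3/2}\cdot\tfrac32>1.
\]

Suppose there is a factor ${}^2E_6$. Then $H'$ is a Levi subgroup $(E_6\times\mathbb C^\times)/\mu_3$, with centre $\mathbb C^\times$. The group $\varphi'(I_F)$ lies in this centre. So it is cyclic and its centraliser is connected, hence equal to $H'$. Frobenius inverts the centre. As inversion on $\mu_3$ has trivial cohomology, $S_{\varphi'}$ is the product of $\mu_2$ and the corresponding group for ${}^2E_6$. The centre also contributes a factor $2$ to $\kappa'$ and a factor $1/\Phi_2$ to $R'$. Hence $c'$ is the constant listed for ${}^2E_6$.

The types $E_7$ and ${}^2E_6$ have two signatures in common. They match $A_5A_2$ with $2A_2$, and $E_7(a_5)$ with $F_4(a_3)$. In both cases $X'=X$. In the first, $c'=2c$, so $d'>d$. In the second,
\[
d'/d=2\,q^{\Sw'/2}\dim(\rho')/\dim(\rho)\qquad\text{with }\dim(\rho)\leq2.
\]
So $d'=d$ gives case (2).
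\end{proof}

\begin{ex}\label{ex:E7}
Case (2) occurs over every $F$. Let $H'$ be the Levi subgroup of type $E_6T_1$, and let $t\in Z(H')\simeq\mathbb C^\times$ have order $q+1$. Its centraliser is $H'$, since $t\notin Z(G^\vee)=\mu_2$. Choose $n$ in the normaliser of $H'$ which inverts $Z(H')$ and acts on $E_6$ with fixed group $F_4$. Send a generator of tame inertia to $t$, Frobenius to $n$, and $\SL_2(\mathbb C)$ to the class $F_4(a_3)$. This defines a discrete parameter $\varphi'$, and $d(\varphi',\rho')=X/6$ for every character $\rho'$. This is also the value for the row $E_7(a_5)$ with $\dim\rho=2$.
\end{ex}

\section{Plancherel densities. Main result}

\subsection{Blocks and densities}
Let $V$ be a semisimple representation of $L_F$ which is bounded on $W_F$. For $|y|=1$ let $V_y$ be its twist by the unramified character with value $y$ at $\Fr$. By \eqref{eq:gamma}, $|\gamma(0,V_y,\psi)|^2$ is a constant times
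\[
f_V(y)=\prod_{(m,\lambda)}\frac{(q^m-\lambda y)(q^m-\lambda^{-1}y^{-1})}{(q^{m+1}-\lambda y)(q^{m+1}-\lambda^{-1}y^{-1})}.
\]

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] The divisor of $f_V$ on $\mathbb C^\times$ determines $V^{I_F}$.
\item[(b)] Let $f(y)=\prod_{i\geq1}f_{V_i}(y^i)$ be a finite product. Then $-\sum_{y\in\mathbb C^\times}\textup{ord}_y(f)\,\big|\log_q|y|\big|$ is twice the total number of blocks of the $V_i^{I_F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n(m,\lambda)$ be the multiplicity of a block. For $m\geq0$, the order of $f_V$ at $\lambda^{-1}q^{m+1}$ is $n(m+1,\lambda)-n(m,\lambda)$. This gives (a) by descending induction. In (b), a block of $V_i$ contributes $2i$ zeros of weight $m/i$ and $2i$ poles of weight $(m+1)/i$.
\end{proof}

\subsection{Classical groups}\label{sec:cl}

\begin{prop}\label{prop:cl}
Let a parameterisation over $F$ satisfy \textup{(H2)}. Let $G$ be adjoint and absolutely simple of classical type, not ${}^3D_4$. Then $\varphi_\pi$ is a twist of $\varphi_\pi^\Lu$ for every $\pi\in\Pi^2_{uni}(G)$.
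\end{prop}

\begin{proof}
There are two cases. In the first, $G=\PGL_k(D)$ for a central division algebra $D$ over $F$, and we put $G^+=\PGL_{k+1}(D)$. In the second, $G$ is the adjoint group attached to a hermitian or skew-hermitian space over $D$. Here $D$ is $F$, the unramified quadratic extension $E$, or the quaternion algebra. We then let $G^+$ be the adjoint group of the sum of this space and a hyperbolic plane.

In both cases $G^+$ has a maximal Levi subgroup $M$ with $M_{ad}=G\times\PGL_1(D)$. Let $e$ be the index of $D$ over its centre. The nilradical of the dual parabolic subalgebra is $r_1\oplus r_2$, where the unramified characters of $M$ act through $y$ on $r_1$ and through $y^2$ on $r_2$. The space $r_2$ has dimension at most $1$ and is trivial on the derived group of $M^\vee$. Let $V$ and $V_D$ be the standard representations of the dual groups of $G$ and $\PGL_1(D)$. Then $r_1$ restricts to $V\otimes V_D^*$, except in the unitary case. There it restricts to the representation induced from $V$ along $E/F$.

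Let $\sigma$ be a constituent of the pull-back of $\pi\boxtimes1$ to $M$. By Definition \ref{def:par}(ii),(iii), its parameter is the image of $\varphi_\pi\times\varphi_1$. The same holds for $\varphi^\Lu$. By (H2) and Definition \ref{def:par}(i), the function
\[
f_{r_1\circ\varphi_\sigma}(y)\,f_{r_2\circ\varphi_\sigma}(y^2)
\]
is the Plancherel density up to a constant. By Theorem \ref{thm:FOS} this is also true with $\varphi_\sigma^\Lu$ in place of $\varphi_\sigma$. The second factor is the same for both. By Lemma \ref{lem:blocks}(a), the inertia invariants of $r_1\circ\varphi_\sigma$ are isomorphic to those of $r_1\circ\varphi_\sigma^\Lu$. The latter representation is unramified, so comparing dimensions gives
\begin{equation}\label{eq:r1}
r_1\circ\varphi_\sigma\simeq r_1\circ\varphi_\sigma^\Lu.
\end{equation}

Take first $G=\PGL_1(D)$ and $\pi=1$. Then $V_D\circ\varphi_1^\Lu$ is an unramified twist of $[e]$. So \eqref{eq:r1} shows that $[2e-1]$ occurs in $\textup{End}(V_D\circ\varphi_1)$. Hence $V_D\circ\varphi_1$ is $[e]$ twisted by a character of $W_F$.

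Now let $G$ be arbitrary but not unitary. The class of $[e]$ is not a zero divisor in the representation ring of $L_F$. So \eqref{eq:r1} gives
\[
V\circ\varphi_\pi\simeq(V\circ\varphi^\Lu_\pi)\otimes\omega
\]
for a character $\omega$, which is trivial or quadratic if $V$ is self-dual. Isomorphic representations are conjugate in the general linear, symplectic or full orthogonal group. In the orthogonal case $V\circ\varphi_\pi^\Lu$ has an orthogonal summand of odd dimension, so we may conjugate in the special orthogonal group. Thus the images of $\varphi_\pi$ and $\varphi_\pi^\Lu$ in $G^\vee_{ad}\rtimes\langle\theta\rangle$ are conjugate.

In the unitary case \eqref{eq:r1} shows that the representation $V\circ\varphi_\pi$ of $L_E$ is unramified. It is therefore isomorphic to its Galois conjugate. Restricting \eqref{eq:r1} to $L_E$ gives $V\circ\varphi_\pi\simeq V\circ\varphi^\Lu_\pi$. A parameter of a unitary group is determined by this representation \cite[Theorem 8.1]{GGP}, and we reach the same conclusion.
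\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $F$ be any non-archimedean local field, and let $\pi\mapsto\varphi_\pi$ be a parameterisation over $F$ which satisfies the conjectures, in the sense of Definition \ref{def:par}. Let $G$ be a connected reductive group which splits over an unramified extension of $F$.
\begin{enumerate}
\item[(a)] For every $\pi\in\Pi^2_{uni}(G)$ we have $\varphi_\pi=z\cdot\varphi_\pi^\Lu$, where $z\in H^1(W_F,Z(G^\vee))$ comes from $H^1(W_F,Z(G^\vee_{sc}))$.
\item[(b)] Let $\pi$ be a tempered unipotent representation of $G$, occurring in $i_P^G(\sigma)$ with $\sigma\in\Pi^2_{uni}(M)$. Then $\varphi_\pi(I_F)\subset Z(G^\vee)$. More precisely, $\varphi_\pi=z\cdot\varphi^\Lu_{\chi\sigma}$ for some $z\in H^1(W_F,Z(G^\vee))$ and some unitary weakly unramified character $\chi$ of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Up to a unitary weakly unramified twist, $\pi$ occurs in the pull-back of an element of $\Pi^2_{uni}(G_{ad})$. This is shown in the proof of \cite[Theorem 4.5.1]{Op}. By Definition \ref{def:par}, applied to both parameterisations, we may thus assume that $G$ is adjoint and $F$-simple.

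Then $G$ is the restriction of scalars of an absolutely simple group over an unramified extension $F'$. Shapiro's lemma identifies parameters, their centralisers and their twists over $F$ and over $F'$ \cite[8.4]{Bo}. This identification preserves the absolute values of the $\gamma$-factors, and the Haar measures agree. So we obtain a parameterisation over $F'$ which satisfies the conjectures, and we may assume that $G$ is absolutely simple.

The classical types are covered by Proposition \ref{prop:cl}. For the other types (H1) gives
\[
d(\varphi^\Lu_\pi,\rho^\Lu_\pi)=\fdeg(\pi)=d(\varphi_\pi,\rho_\pi),
\]
and Theorem \ref{thm:exc} applies. It remains to exclude its case (2).

In that case let $\omega$ be the nontrivial weakly unramified character of $G$. It multiplies the image of Frobenius by the nontrivial element $-1$ of $Z(G^\vee)$. In the row $E_7(a_5)$ the element $\varphi^\Lu_\pi(\Fr)$ is central. So $\omega\varphi_\pi^\Lu$ is not conjugate to $\varphi_\pi^\Lu$, and $\omega\pi\not\simeq\pi$.

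On the other hand, let $H'$ be the centraliser of $\varphi_\pi(I_F)$, and choose $t\in Z(H')\simeq\mathbb C^\times$ with $t^2=-1$. The element $t$ commutes with $\varphi_\pi(I_F\times\SL_2(\mathbb C))$ and with $S_{\varphi_\pi}\subset H'$, and it is inverted by $\varphi_\pi(\Fr)$. So conjugation by $t$ carries $(\varphi_\pi,\rho_\pi)$ to $(\omega\varphi_\pi,\rho_\pi)$. Hence $\pi$ and $\omega\pi$ have the same enhanced parameter, contrary to Definition \ref{def:par}(i).

(b) By (a) we may write $\varphi_\sigma=z_M\varphi^\Lu_\sigma$ with a cocycle $z_M$ of $W_F$ in $Z(M^\vee)$. Choose a cocharacter of $Z(M^\vee)^\theta$ whose centraliser in $G^\vee$ is $M^\vee$. Let $r=\bigoplus_{i\neq0}r_i$ be its weight decomposition, so that $r_{-i}$ is dual to $r_i$. By (H2), the products $\prod_{i>0}f_{r_i\circ\varphi}(y^i)$ for $\varphi=\varphi_\sigma$ and for $\varphi=\varphi_\sigma^\Lu$ are proportional.

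By Lemma \ref{lem:blocks}(b), the inertia invariants in $\bigoplus_{i>0}r_i$ have the same number of blocks for the two parameters. The two actions of $\SL_2(\mathbb C)$ coincide, and $\varphi^\Lu_\sigma$ is unramified. So $z_M(I_F)$ acts trivially on $r$, that is, it lies in $Z(G^\vee)$. Extend $z_M|_{I_F}$ to a cocycle $z$ of $W_F$ in $Z(G^\vee)$ with $z(\Fr)=1$. Then $z^{-1}z_M$ is bounded and unramified, and it defines the required character $\chi$.
\end{proof}

\begin{rem}
If the parameters $\varphi_\pi$ are assumed to be unramified, as in \cite{Op}, then the twist in \textup{(a)} is a weakly unramified character, and one can take $z=1$ in \textup{(b)}.

Three points are not settled here. We have not shown that the character $\chi$ in \textup{(b)} can be chosen to extend to $G$. We determine the parameters but not their enhancements. Finally, we do not treat the groups of \cite{So} which split only over a ramified extension; for these Theorem \ref{thm:exc} would need an analogue for the ramified forms of $E_6$ and $D_4$.
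\end{rem}

\end{document}
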